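\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\first}{\mathit{first}}
\newcommand{\colr}{\textnormal{\textsc{color}}}
\newcommand{\dod}[3]{{#1}\xrightarrow{\textsf{\tiny DOD}}\{#2,#3\}}
\newcommand{\ntscd}[2]{{#1}\xrightarrow{\textsf{\tiny NTSCD}}{#2}}

\title{Strong Control Dependencies\\ by a Single Coloring Procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chalupa, Kla\v{s}ka, Strej\v{c}ek, and Tomovi\v{c} proved that
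  non-termination sensitive control dependence (NTSCD) of a control
  flow graph $(V,E)$ can be computed in time $O(|V|^2)$, and decisive
  order dependence (DOD) in the optimal time $O(|V|^3)$. Their bound
  for DOD rests on a structure theory of certain auxiliary graphs. We
  prove both bounds from one lemma about a linear-time coloring, with
  no structure theory. The same lemma computes strong control closures
  in time $O(|V|^2)$. Independently, we give a short proof of the
  structural description of DOD itself.
\end{abstract}

\section{Introduction}

A program slicer or an optimizing compiler has to know which branching
statements influence the execution of a given statement. This
information is called control dependence~\cite{Ferrante87}. For
programs that may run forever, Ranganath et
al.~\cite{Ranganath05,Ranganath07} split it into two relations.

Informally, a branching statement can decide \emph{whether} another
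statement is executed. For example, the code after a loop depends on
the loop condition, which may keep the program in the loop forever.
This is \emph{non-termination sensitive control dependence (NTSCD)}. A
branching statement can also decide \emph{in which order} two
statements are executed. If its branches jump to two different
statements of one endless loop, then both statements run in any case,
but the branch selects the earlier one. This is \emph{decisive order
  dependence (DOD)}.

The main result of Chalupa et al.~\cite{Chalupa20,Chalupa21} is that,
on a control flow graph with the set of nodes $V$, NTSCD is computable
in time $O(|V|^2)$ and DOD in time $O(|V|^3)$, and that the cubic bound
is optimal. The part concerning NTSCD is short. The part concerning DOD
takes eight further lemmas and three theorems, which determine all the
pairs of nodes that depend on a fixed branching node.

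In this paper, we fix the pair instead. Given nodes $a$ and $b$, one
backward pass through the graph finds all nodes from which $a$ is
certain to come first and all nodes from which $b$ is certain to come
first. This pass does not involve the branching node, so it serves all
branching nodes at once. There are $O(|V|^2)$ pairs and each costs
$O(|V|)$ time.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:ntscd}
presents the coloring and applies it to NTSCD. Section~\ref{sec:dod}
applies it to DOD and then turns to the structure of this relation.
Section~\ref{sec:cc} deals with control closures, and
Section~\ref{sec:conclusion} concludes.

\subsection{Contributions}

\begin{enumerate}
\item We give a simpler proof of the main result of Chalupa et al.\
  (Theorems~\ref{thm:ntscd} and~\ref{thm:dod}). The only auxiliary
  statement is Lemma~\ref{lem:color}. The resulting DOD algorithm
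  builds no auxiliary graph and needs only linear working memory.
\item Although the main result no longer needs them, we also reprove
  their three structure theorems for DOD
  (Subsection~\ref{ssec:structure}). A single argument about a shortest
  cycle replaces the analysis of strongly connected components and the
  case distinction on edges. As a by-product, DOD can be listed in time
  $O(|V|^2)$ plus the size of the output.
\item We compute the strong control closure of an arbitrary set in time
  $O(|V|^2)$ (Theorem~\ref{thm:cc}). Chalupa et al.\ obtain
  $O(|V|^3)$ for sets that contain a start node from which the whole
  graph is reachable.
\end{enumerate}
None of our proofs uses a result from the literature.

\subsection{Related Work}

Ranganath et al.~\cite{Ranganath05,Ranganath07} defined NTSCD and DOD
and pointed out the connection between control dependence and the logic
CTL. Their DOD algorithm already propagates two colors to find out
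which of two nodes comes first. It repeats this test for each triple of
nodes, and its stated complexity is $O(|V|^5\log|V|)$.

The closest work is that of Chalupa et al.~\cite{Chalupa20,Chalupa21},
who showed that the original algorithms can return wrong results and
designed the faster ones mentioned above. Our NTSCD algorithm is
essentially theirs. So are the graphs witnessing optimality for DOD,
the graphs $A_p$, and the statements of Lemma~\ref{lem:cycle} and
Corollary~\ref{cor:structure}. We use the numbering of the preprint
\cite{Chalupa20}.

Backward coloring is a standard technique. It is the labeling of states
by the CTL formula $\mathsf{A}[\varphi\,\mathsf{U}\,\psi]$, which Clarke,
Emerson, and Sistla~\cite{CES86} compute in linear time. We claim no
novelty for it. Our observation is that sharing one coloring among all
branching nodes already gives the optimal bound.

Hecker~\cite{Hecker20} and Hecker, Bischof, and
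Snelting~\cite{Hecker21} take another route. They represent
postdominance with respect to maximal paths by a pseudo-forest and
obtain NTSCD from generalized dominance frontiers. The
thesis~\cite{Hecker20} also relates DOD to the cycles of this
pseudo-forest.

Danicic et al.~\cite{Danicic11} introduced strong control closures and
computed them in time $O(|V|^4)$. Masud~\cite{Masud22} gave a cubic
algorithm. In Section~\ref{sec:cc}, we keep the rule by which Danicic
et al.\ add nodes to the closure and only evaluate it faster.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and directed, and self-loops are allowed. A
\emph{path} is a nonempty finite or infinite sequence of nodes in which
every node is joined by an edge to the next one. Nodes may repeat. A
path is \emph{maximal} if it is infinite or ends in a node without
successors. Every finite path is a prefix of a maximal one. A
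\emph{cycle} is a closed path with at least one edge that repeats no
node apart from its endpoint.

\begin{definition}[Control flow graph]
  A graph $G=(V,E)$ is a \emph{control flow graph (CFG)} if no node has
  more than two successors. A node with two successors is a
  \emph{predicate}.
\end{definition}

We assume no start or exit node, and we do not assume reducibility. As
$|E|\le 2|V|$, the predecessor lists of all nodes can be built in time
$O(|V|)$. All dependencies in this paper will be expressed by the
following function.

\begin{definition}[First target]
  Let $T\subseteq V$ and $v\in V$. We write $\first_T(v)=t$ if every
  maximal path from $v$ meets $T$ and its first node in $T$ is $t$. If
  there is no such node $t$, we write $\first_T(v)=\bot$.
\end{definition}

In particular, $\first_T(t)=t$ for $t\in T$. Further,
$\first_{\{n\}}(v)=n$ says that $n$ lies on all maximal paths from $v$.

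\section{Non-termination sensitive control dependence}\label{sec:ntscd}

\begin{definition}[NTSCD]\label{def:ntscd}
  Let $p$ be a predicate and $n$ a node. We write $\ntscd{p}{n}$ if $n$
  lies on all maximal paths from one successor of $p$, but not on all
  maximal paths from the other successor.
\end{definition}

\subsection{The coloring procedure}

Algorithm~\ref{alg:color} gives each node of $T$ its own color. Any
other node inherits a color once all its successors have that color.

\begin{algorithm}[ht]
\caption{The procedure $\colr(T)$}\label{alg:color}
\begin{algorithmic}[1]
  \Require a CFG $G=(V,E)$ and a set $T\subseteq V$
  \Ensure the function $\first_T$
  \State $c(v)\gets v$ for all $v\in T$, and $c(v)\gets\bot$ for all
    $v\in V\smallsetminus T$
  \State $\mathit{workbag}\gets T$
  \While{$\mathit{workbag}\neq\emptyset$}
    \State remove some node $n$ from $\mathit{workbag}$
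    \For{each predecessor $m$ of $n$}
      \If{$c(m)=\bot$ and all successors of $m$ have the color $c(n)$}
        \State $c(m)\gets c(n)$ and add $m$ to $\mathit{workbag}$
      \EndIf
    \EndFor
  \EndWhile
  \State \Return $c$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:color}
  The procedure $\colr(T)$ returns $\first_T$ in time $O(|V|)$.
\end{lemma}
\begin{proof}
  A node enters $\mathit{workbag}$ only at the moment it is colored.
  Hence each edge is examined at most once, in constant time. It
  remains to show, for each $t\in T$, that $c(v)=t$ at the end if and
  only if $\first_T(v)=t$.

  (``$\Longrightarrow$'') We use induction on the order of coloring.
  The claim is clear for $v\in T$. A node $v\notin T$ receives the
  color $t$ only if it has a successor and all its successors already
  have this color. Then $t$ is the first node of $T$ on every maximal
  path from $v$.

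  (``$\Longleftarrow$'') Suppose that $\first_T(v)=t$ and $c(v)\neq t$.
  By the first part, $v$ is uncolored, so $v\notin T$. Thus $v$ has a
  successor, and each successor $s$ satisfies $\first_T(s)=t$. If all
  of them had the color $t$, then $v$ would have been colored by the
  time the last of them was processed. So some successor $s$ again
  satisfies $\first_T(s)=t$ and $c(s)\neq t$. Repeating this step gives
  an infinite path from $v$ that avoids $T$, which contradicts
  $\first_T(v)=t$.
\end{proof}

\subsection{Algorithm for NTSCD}

\begin{theorem}\label{thm:ntscd}
  The NTSCD relation of a CFG can be computed in time $O(|V|^2)$.
\end{theorem}
\begin{proof}
  For each node $n$, run $\colr(\{n\})$ and output $\ntscd{p}{n}$ for
  each predicate $p$ with exactly one colored successor. By
  Lemma~\ref{lem:color}, this is the condition of
  Definition~\ref{def:ntscd}, and each $n$ takes time $O(|V|)$.
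\end{proof}

\section{Decisive order dependence}\label{sec:dod}

\begin{definition}[DOD]\label{def:dod}
  Let $p,a,b$ be distinct nodes, where $p$ is a predicate. We write
  $\dod{p}{a}{b}$ if the successors of $p$ can be named $s_1,s_2$ so
  that
  \begin{enumerate}
  \item[(D1)] $a$ and $b$ lie on all maximal paths from $p$,
  \item[(D2)] each maximal path from $s_1$ contains $a$ with no $b$
    before it, and
  \item[(D3)] each maximal path from $s_2$ contains $b$ with no $a$
    before it.
  \end{enumerate}
\end{definition}

\subsection{Algorithm of Chalupa et al.\ for DOD}

The algorithm of~\cite{Chalupa20} treats one predicate $p$ at a time.
It projects the CFG to the nodes that lie on all maximal paths from
$p$. After degenerate cases are excluded, the projection consists of
$p$ and a cycle. The algorithm unfolds the cycle, matches it against a
regular expression, and reads the dependent pairs off two of its
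segments. The correctness of these steps is the subject
of~\cite[Section~4.2]{Chalupa20}. We will need none of them to obtain
the same bound.

\subsection{New algorithm for DOD: pseudocode and complexity}

Algorithm~\ref{alg:dod} treats one pair $\{a,b\}$ at a time and tests
the definition directly.

\begin{algorithm}[ht]
\caption{The new DOD algorithm}\label{alg:dod}
\begin{algorithmic}[1]
  \Require a CFG $G=(V,E)$
  \Ensure the DOD relation
  \For{each two-element set $\{a,b\}\subseteq V$}
    \State $c_a\gets\colr(\{a\})$;\quad $c_b\gets\colr(\{b\})$;\quad
      $c\gets\colr(\{a,b\})$
    \For{each predicate $p\notin\{a,b\}$, with successors $s,s'$}
      \If{$c_a(p)=a$ and $c_b(p)=b$ and $\{c(s),c(s')\}=\{a,b\}$}
        \State output $\dod{p}{a}{b}$
      \EndIf
    \EndFor
  \EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dod}
  Algorithm~\ref{alg:dod} lists the DOD relation of a CFG in time
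  $O(|V|^3)$ with $O(|V|)$ words of working memory. The time bound is
  optimal, as the relation can have $\Omega(|V|^3)$ elements.
\end{theorem}
\begin{proof}
  Condition (D1) says that $\first_{\{a\}}(p)=a$ and
  $\first_{\{b\}}(p)=b$. Conditions (D2) and (D3) say that
  $\first_{\{a,b\}}(s_1)=a$ and $\first_{\{a,b\}}(s_2)=b$. By
  Lemma~\ref{lem:color}, this is exactly what the algorithm tests. Each
  of the $O(|V|^2)$ pairs needs three colorings and one pass over the
  predicates, which takes $O(|V|)$ time and reusable memory.

  For optimality, take a cycle $a_1\ldots a_kb_1\ldots b_ka_1$ and add
  $k$ predicates, each with the successors $a_1$ and $b_1$. This CFG
  has $3k$ nodes, and $\dod{p}{a_i}{b_j}$ holds for each predicate $p$
  and all $i,j$. These are $k^3$ dependencies.
\end{proof}

If we delete the edge $(b_k,a_1)$ from this CFG, then $\ntscd{p}{a_i}$
holds for each predicate $p$ and each $i$. So the bound of
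Theorem~\ref{thm:ntscd} is optimal too. This completes the proof of the
main result.

\subsection{The structure of DOD}\label{ssec:structure}

Chalupa et al.\ also describe \emph{which} pairs depend on a given
predicate. We now prove this description. Nothing outside this
subsection relies on it.

Fix a predicate $p$ with successors $s_1,s_2$. Let $V_p$ be the set of
nodes that lie on all maximal paths from $p$, including $p$ itself. The
graph $A_p$ has the nodes $V_p$. It has an edge $(x,y)$ whenever $G$
has a path from $x$ to $y$ with at least one edge and with no inner
node in $V_p$. For $i\in\{1,2\}$, let $V_i$ consist of the nodes that
are the first node of $V_p$ on some path from $s_i$ in $G$. Thus
$V_1\cup V_2$ is the set of successors of $p$ in $A_p$.

A path of $G$ between nodes of $V_p$ becomes a path of $A_p$ when we
erase the nodes outside $V_p$. Conversely, a path of $A_p$ expands to a
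path of $G$ by inserting nodes outside $V_p$. This gives two facts
about $A_p$.
\begin{enumerate}
\item[(F1)] Every infinite path from $p$ contains all nodes, because it
  expands to a maximal path of $G$.
\item[(F2)] Every node $x\neq p$ is reachable from every successor $m$
  of $p$. Indeed, expand the edge $(p,m)$ and prolong it to a maximal
  path of $G$. This path contains $x$, but not before $m$.
\end{enumerate}

\begin{lemma}\label{lem:cycle}
  If $p$ has at least two successors in $A_p$, then $A_p$ consists of a
  cycle $C$ on $V_p\smallsetminus\{p\}$, the node $p$, and edges
  leading from $p$ to $C$.
\end{lemma}
\begin{proof}
  We work in $A_p$. A shortest cycle through $p$ would contain only one
  successor of $p$, whereas by (F1) it would contain them all. So $p$
  lies on no cycle, and by (F2) no edge enters $p$.

  By (F2), two successors of $p$ are reachable from each other, so a
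  cycle exists. Let $C$ be a shortest cycle and $\pi$ a shortest path
  from $p$ to $C$. By (F1), $\pi$ and $C$ together contain all nodes.
  As $\pi$ contains only one successor of $p$, another one lies on $C$.
  Hence $\pi$ is a single edge and $C$ contains all nodes except $p$.
  Any further edge between nodes of $C$ would close a shorter cycle.
\end{proof}

For distinct nodes $a,b$ of $C$, let $(a,b]$ be the arc of $C$ that
starts just after $a$ and ends with $b$. The arcs $(a,b]$ and $(b,a]$
partition $C$.

\begin{theorem}\label{thm:arcs}
  If $p$ has at most one successor in $A_p$, then no pair is DOD on
  $p$. Otherwise, distinct nodes $a,b\neq p$ satisfy
  \textup{(D1)--(D3)} if and only if they lie on $C$ and
  \[
    V_1\subseteq(b,a] \qquad\text{and}\qquad V_2\subseteq(a,b].
  \]
\end{theorem}
\begin{proof}
  Condition (D1) says that $a,b\in V_p$, so assume this. Then all
  maximal paths from $s_1$ and $s_2$ contain both nodes, and $V_1,V_2$
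  are nonempty. Hence $\first_{\{a,b\}}(s_i)=a$ if and only if no path
  of $G$ from $s_i$ to $b$ avoids $a$. By erasing and expanding, this
  holds if and only if no path of $A_p$ from $V_i$ to $b$ avoids $a$.

  If $p$ has at most one successor in $A_p$, then $V_1=V_2$. So
  $\first_{\{a,b\}}(s_1)=a$ implies $\first_{\{a,b\}}(s_2)=a$, and (D2)
  excludes (D3). Otherwise, Lemma~\ref{lem:cycle} applies, and the
  nodes of $C$ that reach $b$ while avoiding $a$ are exactly those of
  $(a,b]$. Thus (D2) is equivalent to $V_1\subseteq(b,a]$. By symmetry,
  (D3) is equivalent to $V_2\subseteq(a,b]$.
\end{proof}

Theorems~4.13--4.15 of~\cite{Chalupa20} are rewordings of this
criterion. To state them, let $U=V_p\smallsetminus(V_1\cup V_2)$. The
\emph{$s_i$-strips} are the paths obtained by cutting $C$ just before
each node of $V_i$. An \emph{unfolding} of $C$ is a path along $C$ that
visits each of its nodes once.

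\begin{corollary}\label{cor:structure}
  Let $p$ have at least two successors in $A_p$.
  \begin{enumerate}
  \item Distinct nodes $a,b\neq p$ satisfy \textup{(D1)--(D3)} if and
    only if some $s_1$-strip contains $a$ before $b$ and some
    $s_2$-strip contains $b$ before $a$.
  \item Some pair is DOD on $p$ if and only if $V_1\cap V_2=\emptyset$
    and $C$ has an unfolding in
    $V_1U^*(V_2U^*)^*V_2U^*(V_1U^*)^*$.
  \item In that case, $C$ has exactly one path
    $x_1\ldots x_k\in V_1U^*V_2$ and exactly one path
    $y_1\ldots y_l\in V_2U^*V_1$. The pairs DOD on $p$ are exactly the
    pairs $\{x_i,y_j\}$ with $i<k$ and $j<l$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  An $s_1$-strip contains $a$ before $b$ exactly when $(a,b]$ has no
  node of $V_1$. The case of $s_2$-strips is symmetric, which gives~1.

  By Theorem~\ref{thm:arcs}, $\dod{p}{a}{b}$ holds exactly when deleting
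  the edges of $C$ that leave $a$ and $b$ splits $C$ into an arc
  containing $V_1$ and an arc containing $V_2$. Such a split exists if
  and only if $V_1$ and $V_2$ are disjoint and, with the nodes of $U$
  ignored, each forms one block on $C$. The expression in~2 describes
  such a cycle, read from the last node of the block $V_1$. The valid
  splits then delete one arbitrary edge from each of the two gaps
  between the blocks. These gaps are the two paths in~3.
\end{proof}

Algorithm~\ref{alg:dod} spends cubic time even if its output is empty.
The structure allows us to avoid this.

\begin{corollary}\label{cor:output}
  The DOD relation can be listed in time $O(|V|^2+d)$, where $d$ is its
  size.
\end{corollary}
\begin{proof}
  The calls $\colr(\{n\})$ for $n\in V$ give all sets $V_p$ in time
  $O(|V|^2)$. For a predicate $p$, we find $V_1$ and $V_2$ by two
  searches that stop at nodes of $V_p$. If $|V_1\cup V_2|\le 1$, there
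  is nothing to list. Otherwise, we run a depth-first search of $G$ from
  a node of $V_1$. By Lemma~\ref{lem:cycle}, every path from this node
  meets the nodes of $V_p$ in the order of $C$, so the search discovers
  them in this order. A scan of $C$ then tests for the two blocks and
  finds the two gaps of Corollary~\ref{cor:structure}. Apart from
  listing the pairs, this takes time $O(|V|)$ for each $p$.
\end{proof}

\section{Comparison to control closures}\label{sec:cc}

So far, we have colored from sets of size one and two. Larger sets
yield the strong control closures of Danicic et al.~\cite{Danicic11}.
The following is the definition of~\cite[Section~5]{Chalupa20} in our
notation.

\begin{definition}[Strong control closure]
  A set $T\subseteq V$ is \emph{strongly control-closed} if
  $\first_T(v)\neq\bot$ for each node $v$ that is reachable from $T$
  and from which $T$ is reachable. A \emph{strong control closure} of
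  $W\subseteq V$ is an inclusion-minimal strongly control-closed
  superset of $W$.
\end{definition}

\begin{theorem}\label{thm:cc}
  Every set $W\subseteq V$ has a unique strong control closure, and it
  can be computed in time $O(|V|^2)$.
\end{theorem}
\begin{proof}
  Start with $T=W$. As long as there is an edge $(p,s)$ such that $p$ is
  reachable from $T$, $\first_T(p)=\bot$, and $\first_T(s)\neq\bot$, add
  one such $p$ to $T$. A round needs one coloring and one graph search,
  and it adds a new node. So the total time is $O(|V|^2)$.

  The final set $T$ is strongly control-closed. Otherwise, some node $v$
  reachable from $T$ has $\first_T(v)=\bot$ and has a path to $T$. This
  path starts with the value $\bot$ and ends with another value, so it
  contains an edge $(p,s)$ as above.

  It remains to show that $T$ stays inside every strongly
  control-closed set $T'\supseteq W$. Suppose that $T\subseteq T'$ and
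  that we add a node $p\notin T'$ because of an edge $(p,s)$. As $p$ is
  reachable from $T'$ and reaches $T'$, we have $\first_{T'}(p)=y$ for
  some node $y$. Since $p\notin T'$, also $\first_{T'}(s)=y$. Thus every
  maximal path from $p$ or $s$ arrives at $y$ without meeting $T$
  earlier, and it can continue along any maximal path from $y$. Hence
  $\first_T(p)=\first_T(y)=\first_T(s)$, which contradicts the choice
  of $(p,s)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

NTSCD, DOD, and strong control closure all ask which node of a set $T$
is certain to be reached first. One linear-time coloring answers this
question for all starting nodes together. Applying it to all
singletons, to all pairs, and to a growing set gives the bounds in
Table~\ref{tab:all}. Our results concern proofs and asymptotic
complexity, and we have not evaluated the algorithms experimentally.

\begin{table}[ht]
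  \centering
  \caption{Running times on a CFG $(V,E)$}\label{tab:all}
  \medskip
  \begin{tabular}{llll}
    \toprule
    problem & Chalupa et al.~\cite{Chalupa20} & this paper & sets passed to $\colr$\\
    \midrule
    NTSCD & $O(|V|^2)$ & $O(|V|^2)$ & singletons\\
    DOD & $O(|V|^3)$ & $O(|V|^3)$ & singletons and pairs\\
    strong control closure & $O(|V|^3)$ & $O(|V|^2)$ & a growing set\\
    \bottomrule
  \end{tabular}
\end{table}

\end{document}
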